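# Stabbing rectangles at their medians: a short proof of an LP-relative 6-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stabbing problem, we seek horizontal segments of minimum total length such that each of $n$ given axis-parallel rectangles is crossed completely by some segment. Chan, van Dijk, Fleszar, Spoerhase and Wolff proved that Stabbing has an LP-relative constant-factor approximation algorithm. We give a self-contained one-page proof with constant 6. The algorithm repeatedly takes the widest unstabbed rectangle and stabs it at the median height of its LP weight, using a segment three times its width.

## 1. The theorem and previous work

A rectangle is a product $r=I_r\times J_r$ of closed bounded intervals. Its width is $|I_r|$. A horizontal segment $s=I_s\times\{y\}$ has length $|s|=|I_s|$ and height $y$. It *stabs* $r$ if $I_s\supseteq I_r$ and $y\in J_r$. Given a set $R$ of $n$ rectangles, Stabbing asks for a set of segments of minimum total length that stabs every rectangle of $R$.

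Call a segment a *candidate* if it starts on the left edge of some rectangle, ends on the right edge of some rectangle, and contains the top edge of some rectangle. There are at most $n^3$ candidates.

As observed in [1], candidates suffice. If a segment stabs a nonempty set $Q\subseteq R$, we can *trim* it: raise it to the lowest top edge in $Q$, and shorten it to run from the leftmost left edge in $Q$ to the rightmost right edge in $Q$. The result is a candidate that still stabs all of $Q$ and is no longer than the original.

A *fractional stabbing* assigns weights $z_s\ge 0$ to finitely many segments so that

$$\sum_{s\text{ stabs }r} z_s\ \ge\ 1\qquad\text{for every } r\in R .$$

Its cost is $\operatorname{cost}(z)=\sum_s z_s|s|$. The standard set cover LP minimizes this cost over fractional stabbings supported on candidates. An *LP-relative $\alpha$-approximation algorithm* rounds every feasible solution $z$ of this LP to a set of candidates that stabs $R$ and has total length at most $\alpha\cdot\operatorname{cost}(z)$.

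> **Theorem.** Given any fractional stabbing $z$ of $R$, one can compute in deterministic polynomial time a set of candidates that stabs $R$ and has total length at most $6\operatorname{cost}(z)$. In particular, Stabbing has an LP-relative 6-approximation algorithm.

The LP has polynomial size, and its value is at most the optimum. Rounding an optimal LP solution therefore also gives a 6-approximation in the usual sense.

### Previous results

- **Chan, van Dijk, Fleszar, Spoerhase and Wolff [1]** introduced the general problem and showed that it is NP-hard. Their main theorem is an LP-relative approximation with an unspecified constant factor. They round the segments to two shifted dyadic families, split the LP between these families, and bound the shallow-cell complexity of each. They then apply the quasi-uniform sampling theorem of Varadarajan [2] and of Chan, Grant, Könemann and Sharpe [3].

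- **Eisenbrand, Gallato, Svensson and Venzin [4]** gave a quasi-polynomial approximation scheme, and also the simplest previous constant-factor algorithm that I know of, with ratio 8. That algorithm rounds widths to powers of two and shifts the rectangles to make their projections laminar. It solves the laminar instance by an $O(n^5)$-time dynamic program over bounding boxes and stretches the result. The analysis compares with the integral optimum, so it does not prove the LP-relative theorem.

- **Khan, Subramanian and Wiese [5]** gave a polynomial-time approximation scheme. It also compares with the integral optimum, and it uses a constant-factor algorithm as a subroutine.

### What is new

The contribution is a direct proof of the full LP-relative theorem of [1]. It uses no grid, laminar family, instance decomposition, sampling or dynamic program, and it relies on no external result. The algorithm is one greedy loop on the original instance. The analysis is one inequality that holds separately on every vertical line.

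The proof also bounds the integrality gap by 6. I know of no earlier explicit constant bound. Measured against the integral optimum, the ratio of [5] remains better.

The ingredients have precedents. Taking the largest object first and tripling it is the device of the Vitali covering lemma, and the dynamic program of [4] also treats the widest rectangle first. Hitting each unhit heavy interval at its median is the rule used by Bhore, Dey and Singh [6] for online $\varepsilon$-nets on a line. The observation here is that tripling makes every vertical line see such a median process.

## 2. The algorithm

Fix a fractional stabbing $z$. For each rectangle $r$, define its *median* $y_r$ as the least $y$ such that the segments stabbing $r$ at heights at most $y$ have total weight at least $\tfrac12$.

The median is the height of a segment that stabs $r$, so $y_r\in J_r$. The segments stabbing $r$ strictly below $y_r$ have weight less than $\tfrac12$. Hence:

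> $(\ast)$ The segments stabbing $r$ have total weight at least $1$. Those at heights $\le y_r$ have weight at least $\tfrac12$, and so do those at heights $\ge y_r$.

For an interval $I$, write $3I$ for the closed interval with the same midpoint and three times the length.

> **Algorithm.** While some rectangle is unstabbed, *choose* a widest unstabbed rectangle $r$ and add the segment $3I_r\times\{y_r\}$. At the end, trim every segment to a candidate.

Each step stabs the chosen rectangle. So the loop ends after at most $n$ steps, and the output stabs $R$. If $z$ has $m$ nonzero entries, sort them by height once. Each step then takes $O(n+m)$ arithmetic operations and comparisons, and trimming takes $O(n^2)$ in total.

It remains to bound the total length.

## 3. The analysis

The following lemma says that $k$ successive median cuts of a line, each made in an uncut interval of weight at least 1, leave half a unit of weight for each of the $k+1$ pieces.

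**Lemma.** Put nonnegative weights on finitely many points of $\mathbb R$, and let $\mu(A)$ be the total weight in a set $A$. Let $J_1,\dots,J_k$ be intervals, where $k\ge1$, with points $y_i\in J_i$ such that:

- **(a)** for each $i$, we have $\mu(J_i)\ge1$, and both $J_i\cap(-\infty,y_i]$ and $J_i\cap[y_i,\infty)$ have weight at least $\tfrac12$;
- **(b)** $y_i\notin J_j$ whenever $i<j$.

Then $\mu(J_1\cup\dots\cup J_k)\ge (k+1)/2$.

*Proof.* We use induction on $k$, noting that (a) and (b) pass to subsequences. The case $k=1$ is given by (a).

Let $k\ge2$. By (b), each of $J_2,\dots,J_k$ lies strictly below or strictly above $y_1$. Say $p$ lie below and $q$ lie above, so $p+q=k-1$. By symmetry, assume $p\ge1$.

The part of the union strictly below $y_1$ has weight at least $(p+1)/2$, by induction. The part at or above $y_1$ has weight at least $(q+1)/2$, by induction if $q\ge1$ and by (a) for $J_1$ if $q=0$. These two parts are disjoint, and the bounds sum to $(k+1)/2$. ∎

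**Proof of the Theorem.** For $x\in\mathbb R$, define

$$N(x)=\#\{\text{chosen } r : x\in I_r\},\qquad Z(x)=\sum_{s:\ x\in I_s} z_s .$$

We claim that

$$N(x)\le 2Z(x)\qquad\text{for every }x. \tag{1}$$

Fix $x$ with $k=N(x)\ge1$. Let $r_1,\dots,r_k$ be the chosen rectangles that meet the vertical line through $x$, in the order in which they were chosen. Write $r_i=I_i\times J_i$ and $y_i=y_{r_i}$. For each weighted segment $s$ that meets this line, put weight $z_s$ at the height of $s$. The total weight is $Z(x)$. We check the hypotheses of the Lemma.

**(a)** Every segment that stabs $r_i$ meets the line, at a height in $J_i$. So (a) follows from $(\ast)$.

**(b)** Let $i<j$. The intervals $I_i$ and $I_j$ share the point $x$, and $|I_j|\le|I_i|$ by the greedy order. Hence $I_j\subseteq 3I_i$. If $y_i$ were in $J_j$, the segment $3I_i\times\{y_i\}$ would stab $r_j$, and $r_j$ would never have been chosen.

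The Lemma gives $Z(x)\ge(k+1)/2$, which proves (1).

Integrating (1), the total length of the output is at most

$$\sum_{r\text{ chosen}}3|I_r|\;=\;3\int_{\mathbb R} N(x)\,dx\;\le\;6\int_{\mathbb R} Z(x)\,dx\;=\;6\sum_s z_s|s|. \qquad ∎$$

## 4. Two remarks

**Horizontal and vertical segments.** Chan et al. [1] also obtain an LP-relative constant for the variant in which a rectangle may instead be stabbed by a vertical segment meeting its top and bottom edges. Their way of splitting the LP now gives the constant 12.

Indeed, in a fractional solution, each rectangle receives weight at least $\tfrac12$ from the horizontal segments or at least $\tfrac12$ from the vertical ones. Assign it to such a direction, double all weights, and apply the Theorem in each direction. The total length is at most 12 times the horizontal part of the original cost plus 12 times the vertical part.

**The analysis of this algorithm is tight.** Let $0<\varepsilon<1$. For $i=1,\dots,k$, take the rectangle $r_i=[0,1]\times[i,i+1]$ and the two narrow rectangles

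$$[-1,-1+\varepsilon]\times[i,i+\tfrac12],\qquad [2-\varepsilon,2]\times[i,i+\tfrac12].$$

Give weight $\tfrac12$ to $[0,1]\times\{i\}$ for $i=1,\dots,k+1$, and weight 1 to the top edge of each narrow rectangle. This fractional stabbing costs $(k+1)/2+2k\varepsilon$.

If ties in width are broken in the order $r_1,\dots,r_k$, the algorithm adds $[-1,2]\times\{i\}$ for $i=1,\dots,k$. The narrow rectangles prevent trimming from shortening these segments, so the output has length $3k$. The ratio tends to 6 as $k\to\infty$ and $\varepsilon\to0$. This example concerns only the algorithm, and I do not know the exact integrality gap.
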